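\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S^1}
\newcommand{\N}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Zg}{\mathfrak Z}
\newcommand{\vg}{\mathfrak v}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\LARGE Proper associated families of minimal\\[2pt]
surfaces with arbitrary conformal structure}

\bigskip

{\small
\noindent{\bf Abstract}\; Every open Riemann surface $\N$ carries a null
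holomorphic curve in $\C^3$ all of whose associated minimal surfaces project
properly into $\R^2$. A closed set $\Zg\subset\s$ is a projector set for $\N$,
in the sense of Alarc\'on and L\'opez, if and only if $\Zg\cup(-\Zg)\ne\s$ or
$\N$ is a finitely punctured compact Riemann surface. Every $\N$ also carries a
null curve $F$ for which
\[
\s\times\N\to\R^3,\qquad(\vg,P)\mapsto\re(\vg F(P)),
\]
is proper. This answers a question of the same authors in the negative.

\smallskip
\noindent{\bf Keywords}\; Null curves, associated minimal surfaces, proper maps,
lacunary series.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\; 53A10; 30B10, 32H02,
53C42.
}

\section{Introduction}

A \emph{null curve} on an open Riemann surface $\N$ is a holomorphic immersion
$F=(F_1,F_2,F_3):\N\to\C^3$ with $\sum_j(dF_j)^2=0$. It determines a circle of
isometric conformal minimal immersions $\re(\vg F):\N\to\R^3$,
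$\vg\in\s=\{|z|=1\}$, called its \emph{associated surfaces}. We study what
properness of this family says about the conformal structure of $\N$.

Properness of a single surface says nothing. Bo\v zin \cite{Bo} found a proper
harmonic map from the disc to $\R^2$, and Morales \cite{Mo} a proper conformal
minimal disc in $\R^3$. Alarc\'on and L\'opez \cite{AL1} then produced minimal
surfaces with any conformal structure which project properly into $\R^2$. In
\cite{AL3} they turned to associated surfaces and introduced the following notion.

\begin{definition}
A closed set $\Zg\subset\s$ is a projector set for $\N$ if some null curve
$F:\N\to\C^3$ makes $(\vg,P)\mapsto\re\big(\vg(F_1,F_2)(P)\big)$ a proper map
$\Zg\times\N\to\R^2$. It is universal if this holds for every $\N$.
\end{definition}

Their main theorem is that each finite set lies in an infinite projector set for
$\N$. This larger set comes out of the construction and depends on $\N$, so the
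universal sets obtained there are the finite ones. They also showed that $\s$ can
be a projector set only for parabolic surfaces. Two questions remained, (Q2) and
(Q3) of \cite{AL3}, which we paraphrase.
{\em
\begin{itemize}
\item[\sf(Q2)] For a null curve on a hyperbolic surface, how large can the set of
associated surfaces with proper projection into $\R^2$ be?
\item[\sf(Q3)] Suppose that $\N$ has finite topology and that
$(\vg,P)\mapsto\re(\vg F(P))$ is a proper map $\s\times\N\to\R^3$. Does it follow
that $\N$ is parabolic, or even that $F$ has finite total curvature?
\end{itemize}}

Later work has produced proper null embeddings \cite{AF1}, proper surfaces with
symmetries \cite{AF4}, and properly projecting surfaces depending continuously on
a varying complex structure \cite{AF3}; see also \cite{AFL}. These results do not
control the associated family, and we know of no advance on either question since
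\cite{AL3}. We settle both, and determine all projector sets.

\begin{quote}
{\bf Main Theorem.} {\em Let $\N$ be any open Riemann surface.
\begin{itemize}
\item[\sf(I)] There is a null curve $F:\N\to\C^3$ such that
$\re(\vg(F_1,F_2)):\N\to\R^2$ is proper for every $\vg\in\s$.
\item[\sf(II)] A closed set $\Zg\subset\s$ is a projector set for $\N$ if and only
if $\Zg\cup(-\Zg)\neq\s$ or $\N$ is a finitely punctured compact Riemann surface.
\item[\sf(III)] There is a null curve $F:\N\to\C^3$ such that the map
$\s\times\N\to\R^3$, $(\vg,P)\mapsto\re(\vg F(P))$, is proper.
\end{itemize}}
\end{quote}

Thus the answer to {\sf(Q2)} is the whole circle. The universal projector sets are
exactly the closed sets that omit a pair of antipodal points, and they include all
closed arcs of length less than $\pi$. Both parts of {\sf(Q3)} have a negative
answer, because complete minimal surfaces of finite total curvature are parabolic
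\cite{Os}. Remark \ref{rem:disc} gives an explicit counterexample on the disc. The
curves in {\sf(I)} and {\sf(III)} can approximate any given null curve on a Runge
compact set (Theorems \ref{th:plane} and \ref{th:space}). We do not know whether a
single curve can always satisfy both {\sf(I)} and {\sf(III)}.

The construction behind {\sf(I)} and {\sf(II)} follows the scheme of
\cite{AL1,AL3}, arranged with two coordinates as in \cite[\S3.11]{AFL}. The new
point is to drive the complex coordinates into convex regions bounded by a
parabola and a vertical line. Part {\sf(III)} needs a different method, based on a
lacunary series in the spinor representation. Lacunary Weierstrass data were used
by Brito \cite{Br} to obtain completeness, and adding high powers to a spinor is
the basis of the Riemann--Hilbert method of Alarc\'on and Forstneri\v c
\cite{AF2}. We also use their way of correcting periods \cite{AF1}.

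\section{Preliminaries}

\subsection{Riemann surfaces}

We fix a connected open Riemann surface $\N$ with a conformal metric. For compact
$K\subset\N$, we write $\Oc(K)$ for the functions holomorphic near $K$, and
$\|\cdot\|_{1,K}$ for the $\mathcal C^1$ norm on $K$. The set $K$ is \emph{Runge}
if no component of $\N-K$ is relatively compact. In that case, by the
Mergelyan--Bishop theorem \cite{Bi}, every function continuous on $K$ and
holomorphic on $K^\circ$ is a uniform limit of functions in $\Oc(\N)$.

A \emph{region} will mean a connected, compact, smoothly bounded Runge subsurface.
If $M\subset V^\circ$ are regions, every component of $V-M^\circ$ has boundary
curves both in $\partial M$ and in $\partial V$. Hence
\begin{equation}\label{eq:chi}
\chi(V)\le\chi(M),\quad\text{with equality exactly when $V-M^\circ$ consists of annuli.}
\end{equation}

A \emph{skeleton} of a region $V$ is a finite, piecewise smooth graph
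$\Gamma\subset V^\circ$ whose inclusion in $V$ is a homotopy equivalence. It is a
Runge set. Fix a maximal tree of $\Gamma$ and call the other edges \emph{free}.
They determine loops $\gamma_1,\dots,\gamma_l$ forming a basis of
$H_1(V,\mathbb Z)$, and each free edge lies on exactly one of these loops.

Put $Q(u,v)=(u^2,v^2,uv)$, and write $Q(s,y)$, $s,y\in\C^2$, for the corresponding
symmetric bilinear map. The letter $\theta$ denotes a holomorphic $1$-form without
zeros on $\N$.

\begin{lemma}\label{lem:per}
Let $q\in\Oc(\N)$, $q\not\equiv0$. Let $s:\Gamma\to\C^2$ be bounded and piecewise
continuous. Assume that each free edge contains an open arc on which $s$ is
continuous and takes two linearly independent values. Then
$y\mapsto\big(\int_{\gamma_i}Q(s,y)\theta\big)_i$ maps some subspace
$E\subset q\Oc(\N)^2$ isomorphically onto $\C^{3l}$.

Likewise, if $s:\Gamma\to\C$ is continuous and vanishes identically on no free
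edge, then $y\mapsto\big(\int_{\gamma_i}sy\theta\big)_i$ maps some subspace
$E\subset q\Oc(\N)$ isomorphically onto $\C^l$.
\end{lemma}

\begin{proof}
If $s_1,s_2$ are independent, then $Q(s_1,\C^2)+Q(s_2,\C^2)=\C^3$. So the target is
spanned by the images of continuous maps $y$ concentrated near suitable points of
the free edges at which $q\ne0$. Now approximate $y/q$ on $\Gamma$ by the
Mergelyan--Bishop theorem. The scalar case is the same.
\end{proof}

We combine this lemma with a standard fact. Suppose that holomorphic maps $\Pi_k$
converge uniformly on the unit ball of $E$ to a map $\Pi$ with $\Pi(0)=0$ and
$d\Pi_0$ invertible. Then, for large $k$, $\Pi_k$ has a zero $y_k$, with
$y_k\to0$. We call this procedure \emph{correcting the periods}.

\subsection{Null curves in $\C^3$}

We write ${\sf N}(K)$ for the null curves defined near $K$. A null curve is
\emph{non-flat} if its image lies in no complex line. If $K$ is Runge, every
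element of ${\sf N}(K)$ can be approximated in $\|\cdot\|_{1,K}$ by non-flat null
curves on $\N$ \cite[Theorem 2.3 and Corollary 2.7]{AF1}.

A Runge set $S$ is \emph{admissible} if it consists of finitely many disjoint
compact subsurfaces with piecewise smooth boundary, together with finitely many
disjoint analytic arcs which meet them only at endpoints, and transversally. A
\emph{generalized null curve} on $S$ is a smooth map $S\to\C^3$ which is a null
curve near the subsurfaces and has nonzero null velocity along the arcs.

\begin{lemma}[\cite{AL1,AL2}; see {\cite[Lemma 2.6]{AL3}}]\label{lem:runge}
Let $G$ be a generalized null curve on a connected admissible set $S$. Let
$W\supset S$ be a domain of finite topology such that
$H_1(S,\mathbb Z)\to H_1(W,\mathbb Z)$ is an isomorphism. Then $G$ is a
$\mathcal C^1$ limit on $S$ of null curves $H:W\to\C^3$. If one coordinate $G_j$
extends to a nonconstant holomorphic function on $W$ with no critical points on
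the arcs of $S$, one can take $H_j=G_j$.
\end{lemma}

\begin{remark}\label{rem:path}
Two points of a connected open subset of $\C^3$ can be joined within it by a smooth
arc with nonzero null velocity, and the germs of this arc at its ends may be
prescribed (compare \cite[Claim 3.5]{AL3}).
\end{remark}

Indeed, null vectors span $\C^3$, so there is a polygonal arc with null sides,
three of them independent. Its corners can be rounded because the punctured null
cone is connected. The small resulting error at the endpoint is removed by
multiplying the velocity on those three sides by complex functions close to $1$.

\section{First Main Lemma}

For $z\in\C$ and $w\in\C^3$ set
\[
\mu(z)=\min\{\re z,\,-\im z-(\re z)^2\},\qquad
\hat\mu(w)=\max\{\mu(w_1),\mu(w_2)\}.
\]
The function $\mu$ is concave. If $\zeta_r=r-2ir^2$, then
\begin{equation}\label{eq:far}
\mu(z+\zeta_r)\to+\infty\quad\text{as $r\to+\infty$, uniformly for bounded $z$.}
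\end{equation}
The reason for choosing $\mu$ is the inequality
\begin{equation}\label{eq:mu}
\re(e^{it}z)\ge\mu(z)\quad\text{whenever $0\le t<\pi$ and $\mu(z)\ge\tan(t/2)$.}
\end{equation}
To check it, put $x=\re z$. Then $x\ge\tan(t/2)$ and $-\im z\ge x^2$, so
$\re(e^{it}z)\ge x(\cos t+x\sin t)\ge x\ge\mu(z)$.

\begin{lemma}\label{lem:first}
Let $M\subset V^\circ$ be regions with analytic boundary, let $\delta<\kappa$ be
real numbers, and let $F\in{\sf N}(M)$ satisfy $\hat\mu(F)>\delta$ on
$\partial M$. For each $\epsilon>0$ there is $\hat F\in{\sf N}(V)$ with
\begin{itemize}
\item[\sf(L1)] $\|\hat F-F\|_{1,M}<\epsilon$,
\item[\sf(L2)] $\hat\mu(\hat F)>\delta$ on $V-M^\circ$, and
\item[\sf(L3)] $\hat\mu(\hat F)>\kappa$ on $\partial V$.
\end{itemize}
\end{lemma}

We use induction on $\chi(M)-\chi(V)$. In the basic case $V-M^\circ$ is cut into
discs. On each disc one coordinate is frozen, which preserves {\sf(L2)}, and the
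other is translated by roughly $\zeta_r$, which gives {\sf(L3)}.

\subsection{Basis of the induction}

Suppose that $V-M^\circ$ consists of annuli. Divide each curve of $\partial M$
into at least three arcs, in such a way that every arc $\alpha_i$ has a label
$\lambda(i)\in\{1,2\}$ with $\mu(F_{\lambda(i)})>\delta$ on $\alpha_i$. Join the
division points $P$ to $\partial V$ by disjoint analytic arcs $r_P$, transverse to
the boundaries. These arcs cut $V-M^\circ$ into closed discs
$\Omega_i\supset\alpha_i$. Put $\beta_i=\Omega_i\cap\partial V$.

By Remark \ref{rem:path}, $F$ extends along $r_P$ as a generalized null curve with
values in the convex open set
\[
\{w\in\C^3:\ \mu(w_{\lambda(i)})>\delta\text{ for both indices $i$ with }P\in\alpha_i\}.
\]
We let it end at a point with $\mu(w_1),\mu(w_2)>\kappa$, and we make its first two
coordinates nonconstant. Lemma \ref{lem:runge} gives an approximation
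$H\in{\sf N}(V)$ with the same properties. Remove from $\Omega_i$ a thin
neighborhood of its three sides other than $\beta_i$. This leaves a closed disc
$K_i$, meeting $\beta_i$ in an arc, and we have
\begin{itemize}
\item[\sf(a1)] $\|H-F\|_{1,M}<\epsilon$, and $H_1,H_2$ are nonconstant,
\item[\sf(a2)] $\mu(H_{\lambda(i)})>\delta$ on $\overline{\Omega_i-K_i}$ for all $i$, and
\item[\sf(a3)] $\mu(H_{\lambda(i)})>\kappa$ on $\overline{\beta_i-K_i}$ for all $i$.
\end{itemize}

\begin{claim}
Let $\{j,k\}=\{1,2\}$ and let $H\in{\sf N}(V)$ satisfy {\sf(a1)--(a3)}. There is
$\hat H\in{\sf N}(V)$ satisfying {\sf(a1)--(a3)}, arbitrarily close to $H$ on
$M'=M\cup\bigcup_{\lambda(i)=k}\Omega_i$, such that $\mu(\hat H_k)>\kappa$ on $K_i$
whenever $\lambda(i)=j$.
\end{claim}

\begin{proof}
By symmetry let $j=1$. Put $a=H_2+iH_3$ and $b=H_2-iH_3$. Then
$da\,db=-(dH_1)^2$, so $a$ is nonconstant. For each $i$ with label $1$, choose an
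analytic arc $c_i$ through the interior of $\Omega_i-K_i$, from an interior point
of $\alpha_i$ to $\partial K_i-\beta_i$. We can arrange that $dH_1\ne0$ on $c_i$,
that $\re a$ is nonconstant on $c_i$, and that
$S=M'\cup\bigcup_{\lambda(i)=1}(c_i\cup K_i)$ is admissible. The set $S$ is a
deformation retract of $V$.

Let $x$ be a parameter on $c_i$, increasing towards $K_i$. Take a smooth function
$\varphi\ge0$ with $\int\varphi\,dx=1$, supported in a compact interior subarc on
which $\re a'(x)\ne0$. Set
\[
\eta_r=1+2\zeta_r\varphi/a'.
\]
Since $\arg\zeta_r\to-\pi/2$, for large $r$ the numbers $\eta_r-1$ lie in a fixed
closed cone which meets $\R$ only at $0$. So $1/\eta_r$ is bounded independently
of $r$.

Define a generalized null curve $G$ on $S$ as follows. Let $G=H$ on $M'$ and
$G_1=H_1$ everywhere. Along $c_i$ replace $da,db$ by $\eta_r\,da,\ \eta_r^{-1}db$.
On $K_i$ let $G$ be the matching translate of $H$. There $a$ has increased by
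$2\zeta_r$ and $b$ by a bounded amount, so $G_2=H_2+\zeta_r+O(1)$. By
\eqref{eq:far}, $\mu(G_2)>\kappa$ on $K_i$ for large $r$.

Approximate $G$ by $\hat H\in{\sf N}(V)$ with $\hat H_1=H_1$, using Lemma
\ref{lem:runge}. For label $1$, conditions {\sf(a2)} and {\sf(a3)} involve only
$H_1$. All remaining conditions persist by approximation.
\end{proof}

Apply the claim with $j=1$ and then with $j=2$. The second application changes the
curve as little as we wish on the discs with label $1$. The resulting $\hat F$
satisfies {\sf(a1)--(a3)} and has $\hat\mu(\hat F)>\kappa$ on every $K_i$. This
proves {\sf(L1)--(L3)}.

\subsection{Inductive step}

If $\chi(V)<\chi(M)$, there is an analytic arc $\gamma\subset V^\circ-M^\circ$,
with both ends on $\partial M$, such that $M\cup\gamma$ is admissible. The set
$\{\hat\mu>\delta\}$ is connected, being the union of two convex sets that meet.
By Remark \ref{rem:path} we can extend $F$ along $\gamma$ within this set. Lemma
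\ref{lem:runge} then gives a regular neighborhood $U\subset V^\circ$ of
$M\cup\gamma$, with analytic boundary, and $H\in{\sf N}(U)$ such that
$\|H-F\|_{1,M}<\epsilon$ and $\hat\mu(H)>\delta$ on $U-M^\circ$. Since
$\chi(U)=\chi(M)-1$, the induction hypothesis applies to $H$. A sufficiently close
approximation of $H$ on $U$ preserves both inequalities. This proves Lemma
\ref{lem:first}.

\section{Second Main Lemma}

In this section $\theta$ is fixed. On $\C^3$ we use the coordinates
\[
f=w_1-iw_2,\qquad g=-w_1-iw_2,\qquad h=w_3,
\]
in which the null cone is $fg=h^2$. A holomorphic map $s$ into $\C^2$ is a
\emph{spinor} of a holomorphic map $F$ into $\C^3$ if the coordinates of $F$
satisfy $d(f,g,h)=Q(s)\theta$. Such an $F$ is a null curve away from the zeros of
$s$. The quantity that must tend to infinity is
\[
\rho(w)=\min_{\vg\in\s}\|\re(\vg w)\|.
\]

\begin{claim}\label{cl:rho}
One always has $\rho\ge\frac12\big||f|-|g|\big|$. If $\re(h^2\overline{fg})\ge0$,
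then also $\rho\ge\frac14\min\{|f|,|h|\}$.
\end{claim}

\begin{proof}
The first bound follows from
$\|\re(\vg w)\|^2=\frac14|\vg f-\overline{\vg g}|^2+(\re\vg h)^2$. For the second,
we may assume that the minimum is attained at $\vg=1$. If
$\rho<\frac14\min\{|f|,|h|\}$, then $\bar g=f(1+\epsilon_1)$ and
$h=-\bar h(1+\epsilon_2)$ with $|\epsilon_1|,|\epsilon_2|<\frac12$. Hence
$h^2\overline{fg}=-|fh|^2(1+\epsilon_1)(1+\epsilon_2)$ has negative real part.
\end{proof}

\begin{definition}
A defining pair for a region $M$ consists of $\psi,\sigma\in\Oc(M)$ with
$d\psi=\sigma^2\theta$, such that $|\psi|=1$ and $\sigma\ne0$ on $\partial M$. The
pair links $M$ to a region $V$, where $M\subset V^\circ$, if
$\psi,\sigma\in\Oc(V)$ and
\begin{itemize}
\item $|\psi|>1$ on $V-M$,
\item the outer normal derivative of $|\psi|$ is positive on $\partial V$, and
\item $\sigma$ has at most one zero in $V-M$, counted with multiplicity.
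\end{itemize}
\end{definition}

These three conditions survive a $\mathcal C^1$-small change of $\partial V$.

For $j\ge1$ let $n_j=2^{2^j}$, so that $n_{j+1}=n_j^2$. Let ${\bf e}_j=(1,0)$ for
even $j$ and ${\bf e}_j=(0,1)$ for odd $j$. Define
\[
p_j(\zeta)=(e^{1/j}\zeta)^{n_j},\qquad
\Phi=\sum_{j\ge1}p_j{\bf e}_j,\qquad \Phi_k=\sum_{j\le k}p_j{\bf e}_j .
\]
The series $\Phi$ converges on the unit disc. Given a defining pair for $M$, we
call a holomorphic map $M^\circ\to\C^3$ \emph{lacunary} if it has a spinor
\[
t+\sigma\Phi(\psi),\qquad t\in\Oc(M)^2.
\]
The two components of such a spinor are linearly independent. Indeed, a nontrivial
combination of the components of $\Phi$ has unbounded coefficients, so it is
unbounded, and $\psi$ maps $M^\circ$ properly onto the disc.

\begin{lemma}\label{lem:second}
Let $(\psi,\sigma)$ link $M$ to $V$, let $(\tilde\psi,\tilde\sigma)$ be a defining
pair for $V$, and let $F:M^\circ\to\C^3$ be lacunary. Then
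$\rho(F(P))\to\infty$ as $P\to\partial M$.

Suppose further that $K\subset M^\circ$ is compact and $\rho(F)>R$ on
$M^\circ-K^\circ$. For each $\epsilon>0$ there is a lacunary map
$\hat F:V^\circ\to\C^3$ such that
\begin{itemize}
\item[\sf(M1)] $\|\hat F-F\|_{1,K}<\epsilon$,
\item[\sf(M2)] $\rho(\hat F)>R$ on $V^\circ-K^\circ$, and
\item[\sf(M3)] $\hat F$ is an immersion on $M$.
\end{itemize}
\end{lemma}

The next lemma allows us to iterate this one.

\begin{lemma}\label{lem:exh}
Assume that $\sigma_*^2\theta$ is exact for some $\sigma_*\in\Oc(\N)$,
$\sigma_*\not\equiv0$. Then $\N$ has an exhaustion by regions $M_0,M_1,\dots$ such
that each $M_n$ has a defining pair linking it to $M_{n+1}$. Any given compact set
can be placed in $M_0^\circ$.
\end{lemma}

The idea of Lemma \ref{lem:second} is as follows. At a point near the boundary only
two consecutive terms of $\Phi$ matter. Either one of $|f|,|g|$ is much larger than
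the other, or $h^2/(fg)$ lies in the right half-plane. In both cases Claim
\ref{cl:rho} applies. To pass from $M$ to $V$ we keep the first $k$ terms of the
series and substitute $(\tilde\psi,\tilde\sigma)$ in the rest. If $V$ has more
topology than $M$, this creates very large periods. These are concentrated at the
zero of $\sigma$, and a small change of $t$ cancels them.

\subsection{The growth estimate}

We begin the proof of Lemma \ref{lem:second}. On $\partial V$, the real part of
$d\log\psi/d\log\tilde\psi$ is the quotient of the normal derivatives of
$\log|\psi|$ and $\log|\tilde\psi|$, so it is positive. Fix $r<1$ so close to $1$
that $\sigma\ne0$ on $\{r\le|\psi|\le1\}$ and that the collar
$A=\{P\in V:|\tilde\psi(P)|\ge r\}$ satisfies
\begin{equation}\label{eq:collar}
A\cap M=\emptyset,\qquad \sigma\tilde\sigma\ne0\ \text{ and }\
\re\frac{d\log\psi}{d\log\tilde\psi}>0\ \text{ on $A$.}
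\end{equation}
Let $D=\{P\in M:|\psi(P)|\le r\}$, a deformation retract of $M$, and fix
$P_0\in D$.

A \emph{descent line} of $\psi$ is a curve on which $\arg\psi$ is constant and
$|\psi|$ decreases. By \eqref{eq:collar}, within $A$ both $|\psi|$ and
$|\tilde\psi|$ decrease along the descent lines of either function. Thus a descent
line of $\psi$ starting in $V-D$ stays in $V$ until it reaches $D$ or the zero
$P_*$ of $\sigma$ in $V-M$. If $P_*$ exists, it is a double zero of $d\psi$, and
three descent lines $T_0,T_1,T_2$ run from it to $D$. Let $T$ be their union, and
let $T=\emptyset$ if there is no zero.

By Morse theory, $D\cup T\hookrightarrow V$ is a homotopy equivalence. The set
$M\cup T$ is Runge, since the other points of $V$ ascend to $\partial V$. Descent
lines in $V-D$ have uniformly bounded length. The only issue is near $P_*$, and
there $|\nabla\log|\psi||\ge c\,\big|\log|\psi/\psi(P_*)|\big|^{2/3}$ with $c>0$.

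For $k\in\mathbb N\cup\{\infty\}$ put $(\psi_j,\sigma_j)=(\psi,\sigma)$ if
$j\le k$, and $(\psi_j,\sigma_j)=(\tilde\psi,\tilde\sigma)$ if $j>k$. Set
\[
w_j=\sigma_j\,p_j(\psi_j),\qquad W^k=\sum_{j\ge1}w_j{\bf e}_j,\qquad
\Omega_j=\{P\in V:|\psi_j(P)|<e^{-1/j}\}.
\]
Fix $j_*$ with $e^{-1/j_*}>\sqrt r$, and assume from now on that $k\ge j_*$. For
$j\ge j_*$, the domain $\Omega_j$ contains $D$, and $|\psi_{j+1}|\le e^{-1/j}$ on
$\Omega_j$. These domains increase and exhaust $V^\circ$, or $M^\circ$ if
$k=\infty$.

\begin{claim}\label{cl:est}
For all $B,R$ there is $J(B,R)\ge j_*$, independent of $k$, with the following
property. Let $j\ge J(B,R)$, and let $G:\Omega_{j+2}\to\C^3$ have spinor $t+W^k$,
where $\|t\|\le B$ on $\Omega_{j+2}$ and $\|G(P_0)\|\le B$. Then $\rho(G)>R$ on
$\Omega_{j+2}-\Omega_{j+1}$.
\end{claim}

\begin{proof}
Let $P\in\Omega_{j+2}-\Omega_{j+1}$. Constants may depend on $B$, but not on
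$j,k,G,P$. The symbol $o(1)$ refers to $j\to\infty$, with the same uniformity.
Write
\[
n=n_j,\qquad X=p_j(\psi_j(P)),\qquad Y=p_{j+1}(\psi_{j+1}(P)).
\]
Both $|\psi_j(P)|$ and $|\psi_{j+1}(P)|$ are at least $e^{-1/(j+1)}$; if $j=k$,
note that $P\in A$, so $|\psi(P)|>1$. Hence $|Y|\ge1$ and
$|X|\ge\exp\frac{n}{j(j+1)}$.

On $\Omega_{j+2}$, the modulus of $p_i(\psi_i)$ is at most $C^{n_i}$ for $i<j$, at
most $1$ for $i=j+2$, and at most $e^{-n_i/i^2}$ for $i>j+2$. So the spinor differs
there from $w_j{\bf e}_j+w_{j+1}{\bf e}_{j+1}$ by at most $L=C^{\sqrt n}$, for some
$C>1$. Moreover
\begin{equation}\label{eq:L}
n^2L/|X|=o(1).
\end{equation}

Join $P$ to $P_0$ by a path of bounded length, as follows.
\begin{itemize}
\item If $j>k$, descend $\tilde\psi$ to the level $r$, and continue within
$\{|\tilde\psi|\le r\}$.
\item If $j<k$, descend $\psi$ to $D$, through $P_*$ if necessary, and continue
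within $D$.
\item If $j=k$, descend $\tilde\psi$ to the level $r$, then descend $\psi$ to $D$,
and continue within $D$. After the first piece, $|\tilde\psi|\le r$.
\end{itemize}
The path stays in $\Omega_{j+2}$, and along it $|\psi_j|$ and $|\psi_{j+1}|$ are
largest at $P$. For $j=k-1$ and $j=k$ this uses \eqref{eq:collar}. In particular,
$|w_j|\le C|X|$ and $|w_{j+1}|\le C|Y|$ on the path.

Let $\lambda=1$ if $j\ne k$, and $\lambda=\sigma/\tilde\sigma$ if $j=k$. Integrate
along the path. After exchanging $f$ and $g$ if $j$ is odd, which does not change
$\rho$, the coordinates of $G(P)$ are
\begin{align*}
f&=\frac{\psi_j(P)X^2}{2n+1}+O(L|X|),\\
g&=\frac{\psi_{j+1}(P)Y^2}{2n^2+1}+O(L|X|+L|Y|),\\
h&=\frac{\lambda(P)\psi_{j+1}(P)XY}{n^2}\,(1+o(1))+O(L|X|+L|Y|).
\end{align*}
Indeed, $w_i^2\theta=p_i(\psi_i)^2d\psi_i$ has a monomial in $\psi_i$ as a
primitive, and so does $w_jw_{j+1}\theta$ when $j\neq k$. These primitives are
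bounded at $P_0$. When $j=k$, the path beyond its first piece contributes $O(|X|)$
to $\int w_jw_{j+1}\theta$. Parametrize the first piece by
$\tilde\psi=\tilde\psi(P)e^{-x}$, $0\le x\le x_P$, where
$x_P\ge\frac12\log\frac1r$. The functions $\log\lambda$ and $\log\psi$ have bounded
derivatives in $x$, so this piece contributes
\[
\lambda(P)\tilde\psi(P)XY\int_0^{x_P}\exp\big(-(n^2+1)x+O(nx)\big)\,dx .
\]
The integral is $(1+o(1))/n^2$, which proves the formula for $h$.

By \eqref{eq:L}, $|f|\ge|X|^2/(Cn)$. If $|Y|\le|X|$, then $|g|=o(|f|)$. If
$|Y|>|X|$, then all three error terms are negligible against the main terms, and
\[
\frac{h^2}{fg}=\frac4n\,\frac{\lambda^2\psi_{j+1}}{\psi_j}(P)\,(1+o(1)).
\]
The middle factor equals $1$ if $j\ne k$, and $d\log\psi/d\log\tilde\psi$ if $j=k$.
By \eqref{eq:collar} it lies in a fixed compact subset of the open right
half-plane. In both cases Claim \ref{cl:rho} gives
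$\rho(G(P))\ge|X|^2/(Cn^2)$ for large $j$, and this bound tends to infinity.
\end{proof}

The case $k=\infty$ proves the first assertion of Lemma \ref{lem:second}.

\subsection{The period problem}

Take $q\in\Oc(\N)$ with a zero of order $6$ at $P_*$ and no other zeros. If
$T=\emptyset$, take $q=1$ and let $\Lambda_k$ below be the identity.

\begin{claim}\label{cl:saddle}
For large $k$ there are linear maps $\Lambda_k:q\Oc(\N)\to\Oc(\N)$ such that, for
each $u$, $\Lambda_ku\to u$ uniformly on $V$, and the vector
$\int_{T_a}(\Lambda_ku)\,\sigma\Phi_k(\psi)\,\theta$ is the same for $a=0,1,2$.
\end{claim}

\begin{proof}
Let $\omega=e^{2\pi i/3}$. Choose a coordinate $\tau$ centered at $P_*$ with
$\psi=\psi(P_*)e^{-\tau^3}$, and number the lines so that $T_a$ starts along the
ray $\omega^a\R_+$. For $u\in\Oc(\N)$ write
$u\sigma\theta=\sum_{m\ge2}u_m\tau^{m-1}d\tau$. Watson's lemma gives the asymptotic
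expansion
\[
\psi(P_*)^{-n}\int_{T_a}u\sigma\psi^n\theta\sim
\frac13\sum_{m\ge2}c_mu_m\omega^{am}n^{-m/3},\qquad
c_m=3\int_0^\infty x^{m-1}e^{-x^3}dx>0.
\]
Put $\pi_j=p_j+p_{j-2}+\cdots$, so that the components of $\Phi_k$ are $\pi_k$ and
$\pi_{k-1}$. For $d\in\{2,4\}$ define
\[
\ell_{j,d}(u)=\frac{n_j^{d/3}}{p_j(\psi(P_*))}
\sum_{a=0}^2\omega^{-ad}\int_{T_a}u\sigma\,\pi_j(\psi)\,\theta .
\]
The three integrals agree exactly when $\ell_{j,2}(u)=\ell_{j,4}(u)=0$.

The sum over $a$ selects the terms with $m\equiv d$ modulo $3$. The lower terms of
$\pi_j(\psi)$ are $O(C^{n_{j-2}})$, while
$|p_j(\psi(P_*))|\ge|\psi(P_*)|^{n_j}$ and $|\psi(P_*)|>1$. Therefore
\[
\ell_{j,d}(u)=c_du_d+c_{d+3}u_{d+3}\,n_j^{-1}+O(n_j^{-2}).
\]
Let $\mathcal L_k:\Oc(\N)\to\C^4$ have the components $\ell_{k,d}$ and
$n_{k-1}(\ell_{k-1,d}-\ell_{k,d})$, $d=2,4$. Then $\mathcal L_k$ converges
pointwise to $\mathcal L(u)=(c_2u_2,c_4u_4,c_5u_5,c_7u_7)$. Since $\sigma$ has a
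simple zero at $P_*$, the map $\mathcal L$ vanishes on $q\Oc(\N)$ and is bijective
on some four-dimensional space $E'\subset\Oc(\N)$. The maps
$\Lambda_ku=u-(\mathcal L_k|_{E'})^{-1}\mathcal L_ku$ have the required properties.
\end{proof}

Let $t_0+\sigma\Phi(\psi)$ be the spinor of $F$. Choose a skeleton
$\Gamma\subset D\cup T$ of $V$ whose loops lie in $D$, except for two further loops
when $T\ne\emptyset$. These two have the free edges $T_1$ and $T_2$, and return to
$P_*$ along $T_0$. For continuous $t:\Gamma\to\C^2$ define
\[
\Pi(t)=\Big(\int_{\gamma_i}Q(t)\theta
+2\int_{\gamma_i\cap D}Q(\sigma\Phi(\psi),t)\theta\Big)_{i=1,\dots,l}.
\]
The form $Q(\sigma\Phi(\psi))\theta=Q(\Phi(\psi))\,d\psi$ is exact. So the
components of $\Pi(t_0)$ belonging to loops in $D$ are periods of $F$, and they
vanish.

Extend $t_0$ continuously to $M\cup T$, making it zero near $P_*$. On three
disjoint subarcs of each of $T_1-M$ and $T_2-M$, let it be a nonzero bump function
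times $(1,0)$, $(0,1)$, $(1,1)$, respectively. The images of these vectors under
$Q$ are a basis of $\C^3$. Hence the bumps, which are complex valued, can be chosen
so that $\Pi(t_0)=0$.

The differential of $\Pi$ at $t_0$ is
$y\mapsto\big(2\int_{\gamma_i}Q(s,y)\theta\big)_i$, where $s$ is the spinor of $F$
on $\Gamma\cap D$ and $s=t_0$ elsewhere. By Lemma \ref{lem:per} it is bijective on
a space $E\subset q\Oc(\N)^2$. Approximate $t_0/q$ on $M\cup T$ and correct the
periods. This yields $t_1\in q\Oc(\N)^2$, as close to $t_0$ on $M\cup T$ as we
wish, such that $\Pi(t_1)=0$ and $d\Pi_{t_1}|_E$ is bijective.

Apply $\Lambda_k$ componentwise. Uniformly for $y$ in the unit ball of $E$,
\begin{equation}\label{eq:limit}
\Big(\int_{\gamma_i}Q\big(\Lambda_k(t_1+y)+W^k\big)\theta\Big)_i
\longrightarrow\Pi(t_1+y)\qquad(k\to\infty).
\end{equation}
To see this, write $W^k=\sigma\Phi_k(\psi)+\tilde\sigma(\Phi-\Phi_k)(\tilde\psi)$.
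On $\Gamma$ the second summand is $O(e^{-cn_k^2})$ with $c>0$, and the rest of the
spinor is $O(C^{n_k})$. So all products involving the second summand tend to zero.
The form $Q(\sigma\Phi_k(\psi))\theta$ is exact. In the remaining mixed term, the
integrals over $T_a$ and $T_0$ cancel by Claim \ref{cl:saddle}, and
$\Phi_k(\psi)\to\Phi(\psi)$ uniformly on $D$. This proves \eqref{eq:limit}.

Correcting the periods, we obtain $t^k\in\Oc(\N)^2$ such that $t^k\to t_1$
uniformly on $V$ and $Q(t^k+W^k)\theta$ is exact on $V^\circ$. Let $F^k$ be the map
with spinor $t^k+W^k$ and $F^k(P_0)=F(P_0)$. It is lacunary on $V^\circ$, because
$W^k-\tilde\sigma\Phi(\tilde\psi)\in\Oc(V)^2$.

We may assume that $s=t^k+W^k$ has no zeros on $M$. Otherwise write $s=q_1s_1$,
where $q_1\in\Oc(\N)$ vanishes exactly at the finitely many zeros of $s$ in $M$ and
$s_1\ne0$ on $M$. Pick $\xi\in\C^2$ independent of the value of $s_1$ at each of
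these zeros. By Lemma \ref{lem:per} and the implicit function theorem, there are
$y_\eta=O(\eta)$ in a finite-dimensional subspace of $q_1\Oc(\N)^2$ such that
$Q(s+\eta\xi+y_\eta)\theta$ is exact. We have
\[
\det(s_1,s+\eta\xi+y_\eta)=\eta\,\big(\det(s_1,\xi)+O(|q_1|)\big).
\]
So for small $\eta\ne0$ the new spinor has no zeros in a fixed neighborhood of the
old ones, and hence none on $M$. We take $\eta$ so small that $t^k$ changes by less
than $1/k$ on $V$. Thus $F^k$ satisfies {\sf(M3)}.

It remains to choose $t_1$ and then $k$. Fix $B$ larger than $\max_M\|t_0\|$ and
$\|F(P_0)\|$. Fix $J\ge J(B,R)$ such that $K\subset\{|\psi|<e^{-1/(J+1)}\}$. The
latter set is $\Omega_{J+1}$ for every $k>J$. If $t_1$ is close enough to $t_0$ on
$M$, then for all large $k$ we have {\sf(M1)} for $F^k$, the bound $\|t^k\|\le B$
on $M$, and $\rho(F^k)>R$ on the compact set $\overline{\Omega_{J+1}}-K^\circ$.

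Fix such a $t_1$, and let $B'\ge B$ bound all the $t^k$ on $V$. Take $k$ large,
with $k-1\ge J(B',R)$. Claim \ref{cl:est} now gives $\rho(F^k)>R$ on
$\Omega_{j+2}-\Omega_{j+1}$ for every $j\ge J$. For $j\le k-2$ we apply it with the
bound $B$, since $\Omega_{j+2}\subset M$. For $j\ge k-1$ we apply it with $B'$. So
$\hat F=F^k$ satisfies {\sf(M2)}, and Lemma \ref{lem:second} is proved.

\subsection{Construction of the exhaustion}

We now prove Lemma \ref{lem:exh}. All regions in this subsection have analytic
boundary, and the notation of the last two subsections is no longer in force.

Let $M\subset V^\circ$ be regions with $\chi(M)=\chi(V)$. Let $z$ map each annulus
of $V-M^\circ$ conformally onto a round annulus centered at $0$, with $\partial M$
going to the inner circle $|z|=1$. By reflection, $z$ extends to a neighborhood of
a slightly larger union of annuli $A=\{|z|\ge r\}\subset V$, where $r<1$ is close
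to $1$. On each annulus choose $\nu\in\{0,1\}$ such that $z^{\nu-1}dz/\theta$ has a
holomorphic square root $b$. Put
\[
Z_m=z^{2m+\nu},\qquad w_m=\sqrt{2m+\nu}\;z^mb,\qquad\text{so that}\quad dZ_m=w_m^2\theta.
\]

\begin{claim}\label{cl:spike}
Let $\psi_0,\sigma_0\in\Oc(V)$ satisfy $d\psi_0=\sigma_0^2\theta\not\equiv0$, and
let $P_*\in M-A$. For large $m$ there are $\psi_m,\sigma_m\in\Oc(V)$ with
$d\psi_m=\sigma_m^2\theta$ which agree with $\psi_0,\sigma_0$ at $P_*$, converge to
them locally uniformly on $M^\circ$, and satisfy, uniformly on $A$,
\[
\sigma_m=\sigma_0+w_m+o(1),\qquad \psi_m=\psi_0+(1+o(1))Z_m+o(1).
\]
\end{claim}

\begin{proof}
Let $\varphi$ be a cutoff function on a neighborhood of $V$ which equals $1$ near
$A$, vanishes near $P_*$ and outside the domain of $z$, and has $d\varphi$
supported in $\{|z|<r\}$. Then $\bar\partial(\varphi w_m)\to0$ uniformly. The
Cauchy--Green operator on a slightly larger region gives solutions of
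$\bar\partial\alpha_m=\bar\partial(\varphi w_m)$ with $\alpha_m\to0$ uniformly on
$V$. We normalize them by $\alpha_m(P_*)=0$. Put
\[
\sigma_m=\sigma_0+\varphi w_m-\alpha_m+y_m,
\]
where $y_m\to0$ vanishes at $P_*$ and corrects the periods of $\sigma_m^2\theta$ on
a skeleton of $M$. Let $\psi_m$ be the primitive with $\psi_m(P_*)=\psi_0(P_*)$.

On $A$ the functions $\beta_m=\sigma_m-w_m$ converge uniformly to $\sigma_0$, and
\[
d(\psi_m-\psi_0-Z_m)=(\beta_m^2-\sigma_0^2+2\beta_mw_m)\theta.
\]
Radial integration from $|z|=r$ gives
$\psi_m-\psi_0-Z_m=o(1)+O(|z|^m/\sqrt m)$. Since $|z|^m\le C(1+|Z_m|)$, the claim
follows.
\end{proof}

\begin{claim}\label{cl:annuli}
If $M\subset V^\circ$ and $\chi(M)=\chi(V)$, there is a region $M'$, with boundary
arbitrarily $\mathcal C^1$-close to $\partial M$, which is linked to $V$ by some
defining pair.
\end{claim}

\begin{proof}
Let $\delta>0$ be small. Apply Claim \ref{cl:spike} with $\sigma_0$ a small nonzero
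multiple of $\sigma_*$, so that $|\psi_0|<\delta$ on $V$. For large $m$, the set
$\{|\psi_m|\ge\frac12\}$ lies in $A\cap\{|Z_m|\ge\frac14\}$. On that set
$|w_m|\ge c\sqrt m$, and so
\[
\frac{d\log\psi_m}{d\log Z_m}=\Big(\frac{\sigma_m}{w_m}\Big)^2\frac{Z_m}{\psi_m}=1+O(\delta).
\]
Thus, along each radius, $|\psi_m|$ has positive derivative once it reaches
$\frac12$. It takes the value $1$ exactly once, at $|z|=1+o(1)$. The level set
$\{|\psi_m|=1\}$ is a radial graph of slope $O(\delta)$. The pair
$(\psi_m,\sigma_m)$ links $M'=\{|\psi_m|\le1\}$ to $V$.
\end{proof}

A simple zero of $\sigma$ lowers the Euler characteristic by two, so handles must
be added in pairs. Call $M\subset V^\circ$ a \emph{block} if $V-M^\circ$ consists
of annuli and one further component, which is a four-holed sphere or a two-holed
torus with exactly one boundary curve in $\partial M$. In both cases $V$ is a
regular neighborhood of $M\cup T$, where $T$ consists of three arcs from a point
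$P_*\in V^\circ-M$ to $\partial M$, disjoint except at $P_*$.

\begin{claim}\label{cl:block}
For any block there are regions $M^\pm$ with $M\subset(M^-)^\circ$,
$M^+\subset V^\circ$, $\chi(M^-)=\chi(M)$ and $\chi(M^+)=\chi(V)$, and a defining
pair linking $M^-$ to $M^+$.
\end{claim}

\begin{proof}
Choose a small closed coordinate disc $(\Delta,\tau)$ centered at $P_*$. We may
assume that $T\cap\Delta$ consists of the three radii on which $\tau^3\ge0$. We
first find $\psi,\sigma\in\Oc(V)$ with $d\psi=\sigma^2\theta$ and
\begin{equation}\label{eq:tripod}
\psi=1-c\tau^3+O(\tau^4)\text{ with }\re c>0,\qquad
|\psi|<1\text{ on }(M\cup T)-\{P_*\}.
\end{equation}
These conditions are stable under perturbations that are small on $M\cup T$ and
near $P_*$, and that keep $\psi(P_*)=1$ and $\sigma(P_*)=0$.

On $M$, let $\sigma$ be a small nonzero multiple of $\sigma_*$, with $|\psi|<1$. On
$\Delta$ let $\psi=1-\tau^3$. On each arc let $\sigma$ fall to zero just outside
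$M$ and just outside $\Delta$. In between, insert a bump that moves $\psi$ along
the segment joining its two values, which lie in the open unit disc. Now take
$q\in\Oc(\N)$ whose only zero is a simple one at $P_*$. Approximate $\sigma/q$ on
$M\cup T\cup\Delta$, and correct the periods within $q\Oc(\N)$. This gives
$\psi_0,\sigma_0\in\Oc(V)$ satisfying \eqref{eq:tripod}.

Choose regular neighborhoods $U\subset(U')^\circ$ of $M\cup T$ in $V^\circ$, so
small that $P_*$ is the only point of $U'$ with $\psi_0=1$. Apply Claim
\ref{cl:spike} to $U$ and $U'$. For large $m$, the function $\psi_m$ satisfies
\eqref{eq:tripod}, and $|\psi_m|>2$ on $\partial U'$. At a zero of $\sigma_m$ in
$A$, the function $w_m$ is bounded, so $Z_m=o(1)$. Hence $\psi_m=\psi_0+o(1)$ at
all critical points of $\psi_m$ in $U'$. Critical points with value $1$ must
therefore approach $P_*$, and by Hurwitz's theorem $P_*$ is the only one for large
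$m$.

Fix such an $m$, and put $\psi=(\psi_m+a)/(1+a)$ and $\sigma=\sigma_m/\sqrt{1+a}$
for a small generic $a\in\C$. The above properties persist, and now $P_*$ is the
only critical point in $U'$ with $|\psi|=1$. Choose a small $\eta>0$ such that it
is the only one with $1-\eta\le|\psi|\le1+\eta$, and such that $|\psi|<1-\eta$ on
$M$. Let $M^+$ be the component of $U'\cap\{|\psi|\le1+\eta\}$ containing
$M\cup T$, and let $M^-=M^+\cap\{|\psi|\le1-\eta\}$. Both are Runge, by the maximum
principle and because $U'$ is Runge.

Up to homotopy, $M^+$ is $M^-$ with the three descent lines from $P_*$ attached.
Near $P_*$ the set $\{|\psi|<1\}$ consists of three sectors. By
\eqref{eq:tripod}, each contains the beginning of one descent line and of one arc
of $T$. So all three descent lines enter the component of $\{|\psi|<1\}$ containing
$M$, and they end in the same component of $M^-$. It follows that $M^-$ is
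connected and $\chi(M^+)=\chi(M^-)-2$.

The region $M^+$ lies between two regular neighborhoods of $M\cup T$, so
\eqref{eq:chi} gives $\chi(M^+)=\chi(V)=\chi(M)-2$. Finally,
$\big(\psi/(1-\eta),\sigma/\sqrt{1-\eta}\big)$ links $M^-$ to $M^+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exh}]
Call a region \emph{good} if each component of its complement is bounded by a
single curve and has either one end or infinitely many. Regions with the first
property exhaust $\N$ \cite[Ch.~I, \S29]{AS}. If a complementary component has
finitely many ends, we can enlarge the region inside it so as to separate them.
Hence good regions exhaust $\N$.

Let $M\subset V^\circ$ be good, and let $\mathcal E$ be a component of $\N-M$. The
surface $\overline{\mathcal E}\cap V$ is connected, with one boundary curve in
$\partial M$ and, say, $p$ in $\partial V$. If $p$ is even, then $\mathcal E$ has
infinitely many ends, and so does some component $\mathcal E'$ of $\mathcal E-V$. A
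larger good region splits $\mathcal E'$ into several components, among them one,
$\mathcal E_1$, with infinitely many ends, and another one, $\mathcal E_2$. Add to
$V$ a pair of pants in $\overline{\mathcal E'}$ bounded by $\partial\mathcal E'$,
$\partial\mathcal E_2$, and a third curve. The result is good, and $p$ has
increased by one. So we may assume that $p$ is odd for every $\mathcal E$.

Then $\overline{\mathcal E}\cap V$ is an annulus, or is built from two-holed tori
and $(p-1)/2$ four-holed spheres, each attached along one curve. Repeating the
argument, we obtain an exhaustion, starting with an arbitrarily large region, in
which consecutive regions have equal Euler characteristic or form a block.

Insert the regions $M^\pm$ of Claim \ref{cl:block} into each block. Now
consecutive regions are either linked or have equal Euler characteristic. Treat the
pairs of the second kind in increasing order, replacing the smaller region as in
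Claim \ref{cl:annuli}. If each replacement is small enough, it preserves the link
from the preceding region.
\end{proof}

\section{Main results}

In the next two theorems, $K\subset\N$ is a Runge compact set, $X\in{\sf N}(K)$,
and $\varepsilon>0$. By Section 2.2 we may assume in the proofs that $X$ is a
non-flat null curve on all of $\N$.

\begin{theorem}\label{th:plane}
There is a null curve $Y:\N\to\C^3$ with $\|Y-X\|_{1,K}<\varepsilon$ such that, for
every $t_0\in[0,\pi)$, the map
\[
[0,t_0]\times\N\to\R^2,\qquad(t,P)\mapsto\re\big(e^{it}(Y_1,Y_2)(P)\big),
\]
is proper. In particular, all associated surfaces of $Y$ project properly into
$\R^2$.
\end{theorem}

\begin{proof}
Exhaust $\N$ by regions $M_n\subset M_{n+1}^\circ$ with analytic boundary, where
$K\subset M_0$. Put $X_0=X$ and fix $\delta<\min_{\partial M_0}\hat\mu(X)$. Lemma
\ref{lem:first} gives successively $X_n\in{\sf N}(M_n)$ such that
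\begin{itemize}
\item[\sf(a$_n$)] $\|X_n-X_{n-1}\|_{1,M_{n-1}}<\varepsilon_n$,
\item[\sf(b$_n$)] $\hat\mu(X_n)>\delta+n-1$ on $M_n-M_{n-1}^\circ$, and
\item[\sf(c$_n$)] $\hat\mu(X_n)>\delta+n$ on $\partial M_n$.
\end{itemize}
Each $\varepsilon_n$ is chosen after $X_{n-1}$. We arrange that
$\sum\varepsilon_n<\varepsilon$, and that every holomorphic map within
$\sum_{i>n}\varepsilon_i$ of $X_n$ in $\|\cdot\|_{1,M_n}$ is an immersion on $M_n$
satisfying {\sf(b$_n$)}. Then $Y=\lim X_n$ is a null curve, and
$\hat\mu(Y)\to+\infty$ at infinity in $\N$.

By \eqref{eq:mu}, outside the compact set $\{\hat\mu(Y)\le\tan(t_0/2)\}$ we have
$\|\re(e^{it}(Y_1,Y_2))\|\ge\hat\mu(Y)$ for all $t\in[0,t_0]$. This proves
properness. The last assertion holds because every $\vg\in\s$ equals $\pm e^{it}$
for some $t\in[0,\pi)$.
\end{proof}

\begin{theorem}\label{th:space}
There is a null curve $Y:\N\to\C^3$ with $\|Y-X\|_{1,K}<\varepsilon$ such that
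$(\vg,P)\mapsto\re(\vg Y(P))$ is a proper map $\s\times\N\to\R^3$.
\end{theorem}

\begin{proof}
Let $f,g,h$ be the coordinates of $X$. The meromorphic function $dh/df$ is
nonconstant. Write it as $v/u$, where $u,v\in\Oc(\N)$ have no common zeros. Then
$d(f,g,h)=Q(u,v)\theta$ for a holomorphic $1$-form $\theta$ without zeros. We use
this $\theta$ in Section 4.

Since $u^2\theta=df$, Lemma \ref{lem:exh} provides regions $M_n$ and linking pairs
$(\psi_n,\sigma_n)$, with $K\subset M_0^\circ$. The maps
$(u,v)+\sigma_0(\Phi-\Phi_k)(\psi_0)$ converge to $(u,v)$ locally uniformly on
$M_0^\circ$. Correcting their periods gives a lacunary map $X_0$ on $M_0^\circ$
with $\|X_0-X\|_{1,K}<\varepsilon/2$.

Suppose that $X_n$ is lacunary on $M_n^\circ$. By the first part of Lemma
\ref{lem:second}, there is a compact set $K_n\subset M_n^\circ$ with $\rho(X_n)>n$
on $M_n^\circ-K_n^\circ$. We take it to contain $K$, and also $M_{n-1}$ if
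$n\ge1$. The second part gives a lacunary map $X_{n+1}$ on $M_{n+1}^\circ$ such
that
\begin{itemize}
\item[\sf(a$_n$)] $\|X_{n+1}-X_n\|_{1,K_n}<\varepsilon_n$,
\item[\sf(b$_n$)] $\rho(X_{n+1})>n$ on $M_{n+1}^\circ-K_n^\circ$, and
\item[\sf(c$_n$)] $X_{n+1}$ is an immersion on $M_n$.
\end{itemize}
All later approximations take place on sets containing $K_{n+1}\supset M_n$. So, if
the $\varepsilon_n$ decrease fast enough, $Y=\lim X_n$ is a null curve with
$\|Y-X\|_{1,K}<\varepsilon$ and $\rho(Y)>n$ on $K_{n+1}-K_n^\circ$ for every $n$.
Thus $\rho(Y)\to\infty$ at infinity, which is the required properness.
\end{proof}

\begin{remark}\label{rem:disc}
On the unit disc no iteration is needed. Choose $\xi\in\C^2$ outside the image of
$-\Phi$, which has measure zero. Put
\[
u=\xi_1+\sum_{j\ \rm even}(e^{1/j}z)^{2^{2^j}},\qquad
v=\xi_2+\sum_{j\ \rm odd}(e^{1/j}z)^{2^{2^j}},\qquad j\ge1.
\]
Apply the first part of Lemma \ref{lem:second} with $\N=\C$, $\theta=dz$, $\psi=z$
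and $\tilde\psi=z/2$. It shows that
\[
F=\int\Big(\frac{u^2-v^2}2,\ \frac{i(u^2+v^2)}2,\ uv\Big)dz
\]
is a counterexample to {\sf(Q3)}.
\end{remark}

Parts {\sf(I)} and {\sf(III)} of the Main Theorem are now proved. For {\sf(II)} we
remove the finite topology assumption from the conformal conclusion of
\cite[Proposition 4.3]{AL3}, in the case of null curves.

\begin{proposition}\label{pro:sharp}
If $\s$ is a projector set for $\N$, then $\N$ is a finitely punctured compact
Riemann surface.
\end{proposition}

\begin{proof}
Let $F$ be the corresponding null curve. As observed in \cite{AL3}, the function
$F_1:\N\to\C$ is proper: for each $P$ some $\vg$ has $\re(\vg F_2(P))=0$, and then
$\|\re(\vg(F_1,F_2)(P))\|\le|F_1(P)|$. The same holds for $F_2$.

So the image of $(F_1,F_2)$ is a closed irreducible analytic curve in $\C^2$, and
its closure in $\mathbb{CP}^1\times\mathbb{CP}^1$ adds only the point
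$(\infty,\infty)$. By the Remmert--Stein theorem, this closure is a compact
analytic curve. Hence the normalization $\mathcal C$ of the image is a finitely
punctured compact Riemann surface.

The induced map $\N\to\mathcal C$ is proper. It has no critical points, because
$dF_1=dF_2=0$ at a point would force $dF_3=0$ there. Thus it is a finite
unbranched covering, and the conclusion follows.
\end{proof}

\begin{corollary}
A closed set $\Zg\subset\s$ is a projector set for $\N$ if and only if
$\Zg\cup(-\Zg)\ne\s$ or $\N$ is a finitely punctured compact Riemann surface.
\end{corollary}

\begin{proof}
Suppose that $\Zg\cup(-\Zg)\ne\s$. Then
$\vg_0\Zg\subset\{\pm e^{it}:0\le t\le t_0\}$ for some $\vg_0\in\s$ and $t_0<\pi$.
If $Y$ is given by Theorem \ref{th:plane}, the curve $\vg_0Y$ shows that $\Zg$ is a
projector set.

If $\Zg\cup(-\Zg)=\s$, then $\Zg$ is a projector set exactly when $\s$ is.
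Proposition \ref{pro:sharp} gives one implication. The other is known, as noted in
\cite{AL3}. By Pirola \cite{Pi}, every finitely punctured compact Riemann surface
carries a null curve with a pole at each puncture. After a generic rotation of
$\R^3$, the leading coefficient $a$ at each pole satisfies
$\re(\vg(a_1,a_2))\ne0$ for all $\vg\in\s$, and so $\s$ is a projector set.
\end{proof}

\end{document}
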